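\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\LL{\mathscr{L}}
\def\RR{\mathcal{R}}
\def\En{\mathcal{E}}
\def\mm{\mathsf{m}}
\def\ee{\mathsf{e}}
\def\eps{\varepsilon}
\def\div{\mathrm{div}}
\def\ini{\mathrm{in}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Strong diffusion-approximation and local equilibrium\\ in stochastically forced kinetic equations}
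\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linear Boltzmann or Fokker-Planck equation driven by a large and rapidly fluctuating random force. For bounded mixing Markov forces, Debussche and Vovelle showed that the density converges, weakly in space, to the solution of a stochastic partial differential equation. We prove convergence in $L^1$, uniformly for large times, and we establish the local equilibrium which they left open, with the optimal error. The force need not be bounded or Markovian: ergodicity, finite variance and a condition of Gordin's type suffice. For rapidly mixing forces, all correlation functions of the density converge in $L^1$ at the optimal rate.
\end{abstract}

{\bf Keywords:} diffusion-approximation, kinetic equation, local equilibrium, local limit theorem\medskip

{\bf MSC Number:} 35Q20 (35R60 60F17 60H15)

\tableofcontents

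\section{Introduction}

\subsection{Kinetic equations}

Fix a dimension $N\geq1$ and a parameter $\eps\in(0,1]$. This paper is about the equation
\begin{equation}\label{kin}
\partial_s f+\eps v\cdot\nabla_x f+E_s(x)\cdot\nabla_v f=Qf,\qquad (x,v)\in\T^N\times\R^N,
\end{equation}
with a deterministic probability density $f^\eps_\ini$ as initial datum. The force $E$ is a stationary random process. With $\rho(f)=\int f\,dv$ and $M$ the standard Gaussian density, the collision operator is
\[
Qf=\rho(f)M-f\quad\mbox{(LB case)}\qquad\mbox{or}\qquad Qf=\div_v(\nabla_vf+vf)\quad\mbox{(FP case)}.
\]
When $\eps=0$, solutions relax to $\rho(f)\bar M_s$, where
\begin{equation}\label{Mbar}
\bar M^{\mathrm{LB}}_s=\int_{-\infty}^s e^{r-s}M\Big(v-\int_r^sE\Big)dr,\qquad
\bar M^{\mathrm{FP}}_s=M(v-u_s),\qquad u_s=\int_{-\infty}^se^{r-s}E_r\,dr.
\end{equation}
Throughout, $t$ is the macroscopic time, and
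\[
\tau=\eps^{-2}t,\qquad f^\eps_t=f_\tau,\qquad\rho^\eps_t=\rho(f_\tau).
\]
Debussche and Vovelle \cite[Theorem~1.1]{DV} proved that $\rho^\eps$ converges in law, in a Sobolev space of negative order, to the solution $\rho$ of an SPDE. They expected the approximation
\begin{equation}\label{approx}
f^\eps_t(x,v)\approx\rho_t(x)\bar M_\tau(x,v),
\end{equation}
but left open both \eqref{approx} and the strong convergence of $\rho^\eps$, see \cite[Section~1.1 and Remark~1.4]{DV}. We prove both, for a larger class of forces and data.

\subsection{Trajectories}

We represent the collisions by a noise defined on the whole time axis and independent of $E$. In the FP case it is a Brownian motion $B$, and we set
\[
k(r,s)=e^{r-s},\qquad G_{r,s}=\sqrt2\int_r^se^{r'-s}dB_{r'}.
\]
In the LB case it is a Poisson process $\mathsf N$ of rate one, whose points carry independent marks of law $M$. If $(r,s]$ contains no point, we set $k(r,s)=1$ and $G_{r,s}=0$. Otherwise $k(r,s)=0$ and $G_{r,s}$ is the last mark in $(r,s]$. Let $(X_\ini,V_\ini)$ have law $f^\eps_\ini$ and be independent of everything else. The trajectory issued from this point satisfies
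\begin{equation}\label{traj}
\dot X_s=\eps V_s,\qquad V_s=k(r,s)V_r+G_{r,s}+\int_r^sk(r',s)E_{r'}(X_{r'})\,dr'.
\end{equation}
The mild solution $f\in C(\R_+;L^1)$ of \eqref{kin} is the conditional law of $(X_s,V_s)$ given $E$, and the solution operator is a contraction of $L^1$, see \cite[Sections~1.2 and~4]{DV}. Likewise, $\bar M_s(x,\cdot)$ is the conditional law of
\[
\bar V_s(x)=G_{-\infty,s}+\int_{-\infty}^sk(r,s)E_r(x)\,dr.
\]
We write $\F^c_s$ for the $\sigma$-algebra generated by the initial state and the collision noise up to time $s$.

\subsection{Main results}

\paragraph{Notation.} The $L^1$ norm in $x$ or in $(x,v)$, and the total variation norm, are written $\|\cdot\|_1$. The norm $\|\cdot\|_{L^p}$ refers to the probability space. Conditioning on $E$ is denoted by $\E^E$, $\P^E$ and $\|\cdot\|_{p,E}$. The set $\mathcal P$ of probability measures on $\T^N$ carries the weak topology. We fix an even Schwartz function $\phi$ on $\R$ whose Fourier transform has compact support and equals $1$ near $0$. The operator $P_\ell$ is the convolution by $\ell^{-1}\phi(\cdot/\ell)$ in every variable.

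The force takes values in $F=C^2(\T^N;\R^N)$. Admissible forces are defined in Section~\ref{sec:force}. They come with a stationary process $R$, which in the mixing case is $R_0=\int_0^\infty\E[E_s\,|\,E_r,\,r\leq0]\,ds$. Let $b=2$ in the LB case and $b=1$ in the FP case, and put
\begin{gather*}
H(x,y)=\tfrac12\E[R_0(x)\otimes E_0(y)+E_0(x)\otimes R_0(y)],\qquad\beta=\E[u_0\cdot\nabla R_0],\\
\tilde K(x)=\mathrm{Id}+(b-1)\E[u_0(x)\otimes u_0(x)],\qquad K_\sharp(x)=\tilde K(x)+H(x,x),\qquad\Theta=\div K_\sharp-\beta.
\end{gather*}
Let $S$ be the operator on $L^2(\T^N;\R^N)$ with kernel $H$, and $W$ a cylindrical Wiener process. The limit equation is
\begin{equation}\label{spde}
d\rho=\div(K_\sharp\nabla\rho+\Theta\rho)\,dt+\sqrt2\,\div(\rho\,S^{1/2}dW),\qquad\rho_0=\rho_\ini.
\end{equation}
It has a unique continuous $\mathcal P$-valued solution (Section~\ref{sec:limit}).

\begin{theorem}\label{th:main}
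Let $E$ be admissible (Definition~\ref{def:adm}). Assume that the family $(f^\eps_\ini)$ is tight and that $\rho(f^\eps_\ini)\to\rho_\ini$ in $\mathcal P$. Let $0<t_0<T$. The following holds as $\eps\to0$.
\begin{enumerate}
\item[(i)] $\rho^\eps\to\rho$ in law in $C([0,T];\mathcal P)$ and in $C([t_0,T];L^1(\T^N))$. If $(f^\eps_\ini)$ converges in $L^1$, one can take $t_0=0$ here.
\item[(ii)] For every bounded Lipschitz function $\Xi$ on $L^1(\T^N)$,
\[
\sup_{t\geq t_0}|\E\Xi(\rho^\eps_t)-\E\Xi(\rho_t)|\to0,\qquad\sup_{t\geq t_0}\E\|f^\eps_t-\rho^\eps_t\bar M_\tau\|_1\to0.
\]
\item[(iii)] If $\E\|E_0\|_F^4<\infty$, then $\E\sup_{t_0\leq t\leq T}\|f^\eps_t-\rho^\eps_t\bar M_\tau\|_1\to0$.
\end{enumerate}
\end{theorem}

The second theorem gives the size of the errors, in terms of
\[
\bar\ell=\sqrt{t\wedge1},\qquad\delta=\eps/\bar\ell.
\]
It involves an explicit corrector $\mathcal C_\tau$, defined in \eqref{corrector}, and a stationary process $\mm\geq1$, defined in \eqref{em}. This process satisfies $\P(\mm_\tau>y)\leq C/y$, and is bounded for the forces of \cite{DV}. We write
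\[
Y\preceq y\qquad\mbox{if}\qquad\|\mm_\tau^{-c}\,Y\|_{L^p}\leq C_p\,y\ \mbox{ for all }p<\infty,
\]
where $c$ is an absolute constant and $C_p$ does not depend on $\eps$ or $t$.

\begin{theorem}\label{th:rate}
Let $E$ be admissible, $\eps\in(0,1]$ and $t>0$.
\begin{enumerate}
\item[(i)] With constants depending on the datum only through a bound on $\iint|v|f^\eps_\ini$,
\[
\|f^\eps_t-\rho^\eps_t\bar M_\tau\|_1\preceq\delta,\qquad
\|f^\eps_t-\rho^\eps_t\bar M_\tau-\eps\,\mathcal C_\tau P_\eps\rho^\eps_t\|_1\preceq\delta^{5/4}.
\]
\item[(ii)] Let $E$ be rapidly mixing (Definition~\ref{def:rapid}), and take $\rho_\ini=\rho(f^\eps_\ini)$ in \eqref{spde}. For every $n\geq1$,
\[
\big\|\E[(\rho^\eps_t)^{\otimes n}]-\E[\rho_t^{\otimes n}]\big\|_{L^1(\T^{nN})}\leq C_n\,\delta,
\]
where $C_n$ depends only on $n$, $N$, the law of $E$ and a bound on $\iint|v|^3f^\eps_\ini$.
\end{enumerate}
\end{theorem}

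\begin{remark}[Optimality]\label{rk:opt}
Appendix~\ref{app} shows that both bounds by $\delta$ are attained, that no moment of order less than four suffices in Theorem~\ref{th:main}~(iii), and that $L^1$ cannot be replaced by any $L^p$, $p>1$, even under the hypotheses of \cite{DV}. We do not claim that the $C^2$ regularity is optimal. For general admissible forces we give no rate of convergence in law.
\end{remark}

\begin{remark}[Comparison with \cite{DV}]
The force in \cite{DV} is a mixing Markov process, almost surely bounded in $H^{2m}$ with $m>N+1$. The data have three moments and their densities converge in $L^2$. An extension to forces with a moment of order $q>2$ is mentioned there without proof. Two points of the statement in \cite{DV} need a correction.

First, the convergence is stated in $C([0,T];H^{-1})$. For $N\geq2$, the density $\rho^\eps_t$ need not belong to $H^{-1}$ (Appendix~\ref{app}). The space should be $C([0,T];H^{-\sigma})$ with $\sigma>N/2$, and this convergence is contained in Theorem~\ref{th:main}~(i).

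Second, $S$ and $K_\sharp$ are as in \cite{DV}, but our $\Theta$ has the additional term $\frac12\div\,\E[u_0(x)\otimes R_0(x)-R_0(x)\otimes u_0(x)]$. This term vanishes if $N=1$ or if $E$ is reversible. It is present in the computation of \cite[Section~5.1.2]{DV}, and is lost there when the diffusion matrix is symmetrized.
\end{remark}

\begin{remark}[Related work]
Limit SPDEs for other kinetic models are obtained in \cite{CV,DRV}. For a random potential of size $\eps^{-1}$, with no Vlasov term, Rakotonirina-Ricquebourg \cite{RR} treats unbounded Markov processes by stopping times, and obtains convergence in $L^2_{t,x}$ from an averaging lemma. The local equilibrium of that model is deterministic and an energy estimate is available. Goudon \cite{Gou} studies \eqref{kin} with quasi-periodic forces. Dunlap and Gu \cite{DG} prove a quenched local limit theorem, in large time on $\R^N$, for an equation of the type \eqref{spde}.
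\end{remark}

\begin{remark}[Method]
We use no entropy estimate. We show that, over a macroscopic time $h$, the conditional law of $(X,V)$ is close to a mixture of Gaussian laws, with an error $h^{3/4}$ in total variation. Since $3/4>1/2$, this gives more than one derivative of $f^\eps_t$ at all scales above $\eps$. Comparison with a Gaussian law on a short final interval is the method of Fournier-Printems and Debussche-Romito \cite{FP,DR}; refined auxiliary processes appear in \cite{Rom}. For total variation bounds by finite-dimensional slices and by Malliavin norms, see \cite{DLS,BC}. The main new ingredient is Lemma~\ref{lem:response}, which makes the comparison uniform in $\eps$, in every $L^p$, although the force is large and only square integrable.
\end{remark}

Section~\ref{sec:force} describes the forces and Section~\ref{sec:unp} the equation with $\eps=0$. The Gaussian approximation is proved in Section~\ref{sec:gauss}, and Theorem~\ref{th:rate}~(i) in Section~\ref{sec:le}. Section~\ref{sec:da} contains the proofs of Theorem~\ref{th:main} and Theorem~\ref{th:rate}~(ii).

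\section{Admissible force field}\label{sec:force}

Let $(E_s)_{s\in\R}$ be a c\`adl\`ag, stationary and ergodic process with values in $F$, realized on its path space, and let $\G_s=\sigma(E_r,\,r\leq s)$. If $R_0$ is a random variable, $R_s$ is its image by the time shift.

\begin{definition}[Admissible force field]\label{def:adm}
The force is admissible if $\E\|E_0\|_F^2<\infty$ and there is $R_0\in L^2(\Omega,\G_0;F)$ such that
\begin{equation}\label{gordin}
R_0=\E\Big[R_s+\int_0^sE_r\,dr\,\Big|\,\G_0\Big]\qquad\mbox{for all }s\geq0.
\end{equation}
\end{definition}

This is the martingale-coboundary condition of Gordin \cite{Gor}. It implies $\E E_0=0$.

\begin{definition}[Rapidly mixing force field]\label{def:rapid}
The force is rapidly mixing if $\|E_0\|_{C^4}$ is essentially bounded and, for $0\leq r\leq s$, almost surely,
\[
\|\E[E_r|\G_0]\|_{C^4}+\big\|\E[E_r\otimes E_s|\G_0]-\E[E_r\otimes E_s]\big\|_{C^4(\T^{2N})}\leq C(1+r)^{-3}.
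\]
Here $e\otimes e'$ is the function $(x,y)\mapsto e(x)\otimes e'(y)$. We then take $R_0=\int_0^\infty\E[E_s|\G_0]\,ds$.
\end{definition}

\subsection{Some consequences of admissibility}

The variable $\Delta_s=R_{s+1}-R_s+\int_s^{s+1}E$ satisfies $\E[\Delta_s|\G_s]=0$. We set
\begin{equation}\label{em}
\begin{gathered}
\ee_s=1+\int_s^{s+1}\|E\|_F^2+\|R_s\|_F^2+\|R_{s+1}\|_F^2+\|\Delta_s\|_F^2+\E[\|\Delta_s\|_F^2|\G_s],\\
\mm_s=\sup_{n\geq1}\frac1n\sum_{j=1}^n\ee_{s-j}.
\end{gathered}
\end{equation}
The maximal ergodic theorem gives $\P(\mm_s>y)\leq\E\ee_0/y$. For $r\leq s$ and integers $n\geq0$,
\begin{equation}\label{mprop}
\int_r^s\|E\|_F\leq(1+s-r)\sqrt{\mm_s},\qquad\mm_{s-n}\leq(1+n)\mm_s.
\end{equation}
Since $\|k(r,s)\|_{L^p}\leq e^{(r-s)/p}$, formula \eqref{traj} gives
\begin{equation}\label{vel}
\|V_s\|_{p,E}\leq e^{-s/p}\|V_\ini\|_{L^p}+C_p+\int_{-\infty}^se^{(r-s)/p}\|E_r\|_F\,dr,
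\end{equation}
and the last integral is at most $C_p\sqrt{\mm_s}$. We will often \emph{truncate the datum at level} $L\geq1$. This means that, when $|V_\ini|>L$, we replace $V_\ini$ by an independent uniform point of the unit ball. The initial density is unchanged, and $f_s$ changes by at most $2\P(|V_\ini|>L)$ in $L^1$, for all $s$.

We also need a product rule. Let $\Lambda_s=\Lambda_0+\int_0^s\dot\Lambda$ be a process of linear forms on $F$, adapted to $\G_s\vee\F^c_s$, with the norms of $\Lambda$ and $\dot\Lambda$ locally bounded in $L^2$. Then
\begin{equation}\label{product}
\Lambda_s(R_s)+\int_0^s\big(\Lambda_r(E_r)-\dot\Lambda_r(R_r)\big)dr\quad\mbox{is a martingale.}
\end{equation}
Indeed, put $\tilde R_r=R_s+\int_r^sE$. Then $\Lambda_s(R_s)+\int_r^s(\Lambda(E)-\dot\Lambda(\tilde R))=\Lambda_r(\tilde R_r)$, and $\E[\tilde R_{r'}|\G_{r'}\vee\F^c_{r'}]=R_{r'}$ for $r\leq r'\leq s$.

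\subsection{Covariance}

\begin{lemma}\label{lem:cov}
We have
\[
2H=\E[\Delta_0\otimes\Delta_0]=\E[2u_0\otimes u_0+u_0\otimes R_0+R_0\otimes u_0],\qquad
\E[\bar V_0(x)^{\otimes2}]=\mathrm{Id}+b\,\E[u_0(x)^{\otimes2}].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $\tilde R_r=R_1+\int_r^1E$. By \eqref{gordin} and stationarity,
\[
\E[\Delta_0^{\otimes2}]=\E[\tilde R_0^{\otimes2}-\tilde R_1^{\otimes2}]=\int_0^1\E[E_r\otimes\tilde R_r+\tilde R_r\otimes E_r]\,dr=2H.
\]
Since $\dot u=E-u$, stationarity gives $2\E[u\otimes u]=\E[E\otimes u+u\otimes E]$. With \eqref{product}, it also gives $\E[u\otimes R]=\E[E\otimes R-u\otimes E]$. The second expression of $2H$ follows. For the last identity, note that $G_{-\infty,0}$ is standard Gaussian and independent of $(k,E)$. This settles the FP case. In the LB case, $\E[k(r,0)k(r',0)]=e^{r\wedge r'}$. Integrated over $r,r'\leq0$ with $r-r'$ fixed, this is twice the corresponding integral of $e^{r+r'}$.
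\end{proof}

\subsection{Examples}

A square integrable force is admissible as soon as $\int_0^\infty\E[E_s|\G_0]\,ds$ converges in $L^2(\Omega;F)$. This covers the mixing force fields of \cite[Definition~2.1]{DV}. Their coupling hypothesis gives ergodicity and the bound $\|\E[E_s|\G_0]\|_F\leq C\gamma_{\mathrm{mix}}(s)$, with $\gamma_{\mathrm{mix}}$ integrable. As $H^{2m}\subset C^4$, the same coupling shows that they are rapidly mixing when $\gamma_{\mathrm{mix}}(s)\leq C(1+s)^{-3}$.

Other admissible forces are Ornstein-Uhlenbeck processes with scalar damping, and $E_s=\alpha_{\lfloor s+U\rfloor}$, where the $\alpha_n$ are i.i.d.\ and centered in $L^2(\Omega;F)$ and $U$ is an independent uniform variable on $[0,1]$. A time-periodic force with zero mean and uniform phase is admissible too, with $S=0$.

\section{Unperturbed equation}\label{sec:unp}

Let $U_{r,s}$ be the solution operator of \eqref{kin} with $\eps=0$, and let $\Pi_sg=\rho(g)\bar M_s$. Then $U_{r,s}\Pi_r=\Pi_s=\Pi_sU_{r,s}$. We use the norms
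\[
\|g\|_{j,m}=\sum_{|\alpha|\leq j}\|\<v\>^m\partial^\alpha_{x,v}g\|_1,\qquad\<v\>=(1+|v|^2)^{1/2}.
\]

\begin{lemma}\label{lem:unp}
Let $j\leq2$, $1\leq m\leq3$, $r\leq s\leq\tau$ and $\Gamma=(1+\tau-r)\sqrt{\mm_\tau}$. Then
\begin{gather*}
\|\varrho\bar M_r\|_{j,m}\leq C\Gamma^5\|\varrho\|_{W^{j,1}},\qquad\|U_{r,s}g\|_{j,m}\leq C\Gamma^5\|g\|_{j,m},\\
\|U_{r,s}(1-\Pi_r)g\|_{j,m-1}\leq Ce^{r-s}\Gamma^{10}\|g\|_{j,m}.
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:unp}]
The translation $g\mapsto g(x,v-z(x))$ has norm at most $C(1+\|z\|_F)^5$ for $\|\cdot\|_{j,m}$. With \eqref{Mbar} and \eqref{mprop}, this gives the first bound. In the LB case, the other two follow from
\[
U_{r,s}g=e^{r-s}g\Big(x,v-\int_r^sE\Big)+\rho(g)\int_r^se^{r'-s}M\Big(v-\int_{r'}^sE\Big)dr'.
\]
In the FP case, $U_{r,s}g$ is the translate of $e^{(s-r)Q}g$ by $\int_r^se^{r'-s}E_{r'}dr'$, so it is enough to study $e^{sQ}$. For $s\leq1$ we use $\nabla_ve^{sQ}=e^se^{sQ}\nabla_v$. For $s\geq1$ we differentiate the kernel $\gamma_s(v-e^{-s}v')$, where $\gamma_s$ is the Gaussian density of variance $1-e^{-2s}$. On functions with $\rho(g)=0$ we may subtract $\gamma_s(v)$ from this kernel, which gains a factor $e^{-s}\<v'\>$.
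\end{proof}

The corrector in Theorem~\ref{th:rate} is the first term of the Chapman-Enskog expansion:
\begin{equation}\label{corrector}
\mathcal C_\tau\varrho=-\int_{-\infty}^\tau U_{r,\tau}(1-\Pi_r)\big[v\cdot\nabla_x(\varrho\bar M_r)\big]dr.
\end{equation}
By Lemma~\ref{lem:unp}, $\|\mathcal C_\tau\varrho\|_1\leq C\mm_\tau^8\|\varrho\|_{W^{1,1}}$. If $E=0$, then $\mathcal C_\tau\varrho=-(v\cdot\nabla\varrho)M$.

\section{Gaussian approximation of the kinetic equation}\label{sec:gauss}

We work on a window $[s_0,s_0+\theta]$, where $s_0\geq0$ and $\theta\geq1$ is an integer such that $h=\eps^2\theta\leq1$. Until Section~\ref{sec:reg}, time is translated so that the window is $[0,\theta]$. The state at its left end is $(x,V_0)$, and $X$ is lifted to $\R^N$. We set
\[
A=\theta h^{-1/6},\qquad\lambda=\eps\sqrt A=h^{5/12},\qquad w_s=k(0,s)V_0+G_{0,s},\qquad a_s=\int_0^sk(r,s)\|E_r\|_F\,dr,
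\]
so that $|V_s|\leq|w_s|+a_s$. The energy of the window is
\[
\En=|V_0|^2+\sum_{0\leq j<\theta}\ee_j+\int_0^\theta(a_s^2+|w_s|^2)\,ds.
\]
We have $\|a_s\|_{2p,E}\leq\int_0^se^{(r-s)/2p}\|E_r\|_Fdr$ and $\|w_s\|_{2p,E}\leq e^{-s/2p}\|V_0\|_{2p,E}+C_p$. By the inequalities of Minkowski and Young,
\begin{equation}\label{energy}
\|\En\|_{p,E}\leq C_p\Big(\|V_0\|_{2p,E}^2+\sum_{0\leq j<\theta}\ee_j\Big).
\end{equation}

\subsection{Response to the force}

Let $\sigma=\theta\wedge\sigma_1\wedge\sigma_2$, where
\[
\sigma_1=\max\Big\{n:\sum_{0\leq j<n}\ee_j\leq A\Big\},\qquad\sigma_2=\inf\Big\{s\geq0:|V_0|^2+\int_0^s(a^2+|w|^2)\geq A\Big\}.
\]
If $\En<A$, then $\sigma=\theta$. The time $\sigma$ is a stopping time of $(\G_\infty\vee\F^c_s)_s$, and $\{j\leq\sigma\}\in\G_j\vee\F^c_\infty$ for every integer $j$. For a path $y$ in a normed space, put
\[
[y]^2=\sum_{j\geq0}\sup_{j\leq s\leq j+1}|y_{s\wedge\sigma}-y_{j\wedge\sigma}|^2,\qquad\nn y=\sup_{[0,\sigma]}|y|+[y],\qquad\nn y_p=\big\|\,\nn y\,\big\|_{L^p}.
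\]
Then $\nn{yy'}\leq\nn y\,\nn{y'}$ and $[y]\leq\|\dot y\|_{L^2(0,\sigma)}$. In particular, $[X]\leq2\lambda$.

Let $\Lambda$ be a continuous process, adapted to $\G_s\vee\F^c_s$, of bounded operators from $F$ to a separable Hilbert space. The velocity and the displacement produced by the force $\Lambda(E)$ are
\[
\zeta_s=\int_0^sk(r,s)\Lambda_r(E_r)\,dr,\qquad\RR[\Lambda(E)]_s=\eps\int_0^s\zeta_r\,dr.
\]

\begin{lemma}\label{lem:response}
We have $|\zeta_s|\leq a_s\nn\Lambda$ for $s\leq\sigma$, and $\nn{\RR[\Lambda(E)]}_p\leq C_p\lambda\nn\Lambda_p$ for every $p\geq2$.
\end{lemma}

We use the Burkholder-Rosenthal inequality \cite{LLP,KS}. For $p\geq2$ and a Hilbert-valued, locally square integrable martingale $m$ with $m_0=0$, it states that
\begin{equation}\label{BR}
\big\|\sup|m|\big\|_{L^p}\leq C_p\big\|\<m\>_\infty^{1/2}+\sup|m_s-m_{s-}|\big\|_{L^p}.
\end{equation}
Stopping just before the energy exceeds its bound is an idea of M\'etivier and Pellaumail \cite{MP}.

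\begin{proof}[Proof of Lemma~\ref{lem:response}]
The first bound is clear, and it gives $[\RR[\Lambda(E)]]\leq\lambda\nn\Lambda$. For the supremum, write
\[
\int_0^s\zeta=\int_0^s\Lambda(E)-\zeta_s-m_s,
\]
where $m=0$ in the FP case and $m_s=\int_0^s\zeta_{r-}(\mathsf N(dr)-dr)$ in the LB case. We bound the supremum on $[0,\sigma]$ of each term by $C_p\sqrt A\,\nn\Lambda_p$ in $L^p$.

\textbf{Step 1. Collision terms.} Since $da\leq\|E\|_F\,ds$, we have $a_s^2\leq\int_0^s(a^2+\|E\|_F^2)\leq2A$ for $s\leq\sigma$. Up to time $\sigma$, the process $\zeta$ and the jumps of $m$ are therefore bounded by $\sqrt{2A}\,\nn\Lambda$. Also $\<m\>_\sigma\leq A\nn\Lambda^2$, and \eqref{BR} applies.

\textbf{Step 2. Discretization.} Let $s\leq\sigma$ and $n=\lfloor s\rfloor$. As $\sigma_1$ is an integer, $\sum_{0\leq j<s}\ee_j\leq A$. Replace $\Lambda$ by $\Lambda_j$ on $[j,j+1]$, use $\int_j^{j+1}E=\Delta_j+R_j-R_{j+1}$, and sum by parts. By the Cauchy-Schwarz inequality,
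\[
\Big|\int_0^s\Lambda(E)-\sum_{j<n}\Lambda_j(\Delta_j)\Big|\leq C\sqrt A\,\nn\Lambda.
\]

\textbf{Step 3. Martingale part of the force.} Put
\[
q_j=\E[\|\Delta_j\|_F^2|\G_j],\qquad c_j=\E[\Delta_j\mathbf 1_{\|\Delta_j\|_F^2\leq A}|\G_j],\qquad\Delta_j'=\Delta_j\mathbf 1_{\|\Delta_j\|_F^2\leq A}-c_j.
\]
Since $\E[\Delta_j|\G_j]=0$, we have $\|c_j\|_F\leq q_j/\sqrt A$. Hence $\sum_{j<n}\|c_j\|_F\leq\sqrt A$. Let $\iota_j$ be the indicator of $\{j\leq\sigma,\ q_0+\dots+q_j\leq A\}$. For $j<n$, we have $\iota_j=1$ and $\Delta_j=\Delta_j'+c_j$. Finally, $\sum_{j<n}\iota_j\Lambda_j(\Delta_j')$ is a martingale for $(\G_n\vee\F^c_\infty)_n$. Its jumps are at most $2\sqrt A\,\nn\Lambda$ and its bracket is at most $4A\nn\Lambda^2$. We conclude by \eqref{BR}.
\end{proof}

Let $\mathcal A$ be generated by $E$, by $(x,V_0)$ and, in the LB case, by the collision times. Given $\mathcal A$, the remaining noise in the window is Gaussian: it consists of the increments of $B$, or of the marks. Trajectories are $C^1$ functions of this noise. We write $D$ for the derivative along its Cameron-Martin space, measured in Hilbert-Schmidt norm. By \eqref{traj},
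\[
X=x+\eps\int_0^\cdot w+\RR[E(X)].
\]
We introduce the approximations
\[
X^0=x+\eps\int_0^\cdot w+\RR[E(x)],\qquad X^1=X^0+\RR[\nabla E(x)(X^0-x)],\qquad V^i=\dot X^i/\eps.
\]
Given $\mathcal A$, they are affine in the noise. They are thus Gaussian, with $\mathcal A$-measurable derivatives.

\begin{lemma}\label{lem:picard}
Let $p\geq2$. If $\lambda$ is small enough, depending on $p$ and $N$, then
\[
\nn{X-x}_p\leq C_p\lambda,\qquad\nn{DX^1-DX^0}_p\leq C_p\lambda^2,\qquad\nn{X-X^1}_p+\nn{DX-DX^1}_p\leq C_p\lambda^3.
\]
Restricted to the event $\{\sigma=\theta,\ a_\theta\leq h^{-1/12}\}$, the variables $|DV^1_\theta-DV^0_\theta|$ and $|V_\theta-V^1_\theta|+|DV_\theta-DV^1_\theta|$ have $L^p$ norms at most $C_ph^{1/3}$ and $C_ph^{3/4}$ respectively. The derivative with respect to the starting point satisfies $\nn{\nabla_xX-\mathrm{Id}}_p\leq C_p\lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:picard}]
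Write $y=O(\lambda^j)$ if $\nn y_p\leq C_p\lambda^j$ for every $p$ and small $\lambda$. By H\"older's inequality, such bounds can be multiplied.

Let $\mathsf v_s\mathrm{Id}$ be the covariance of $\int_0^sG_{0,r}dr$ given $\mathcal A$. In the FP case, $2s-3\leq\mathsf v_s\leq2s$, and this integral equals $\sqrt2\int_0^se^{r-s}(B_r-B_0)dr$. In the LB case, the integral is a polygonal Gaussian random walk, and $\mathsf v_s$ is the sum of the squared durations of the flights following the collisions in $(0,s]$. Thus $\mathsf v_\theta$ is at most twice the integral of the time elapsed since the last collision, and $\|\mathsf v_\theta\|_{L^p}\leq C_p\theta$. In both cases Doob's inequality bounds the supremum of the integral by $C_p\sqrt\theta$ in $L^p$. Moreover $|Dw|\leq\sqrt N$, the variable $\int_0^\infty k(0,s)ds$ has all moments, and $|V_0|^2\leq A$ unless $\sigma=0$. Hence $\eps\int_0^\cdot w$ and $DX^0$ are $O(\lambda)$.

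Since $[X]\leq2\lambda\leq2$, the operators $e\mapsto e(X)$ and $e\mapsto\nabla e(X)$ have $\nn\cdot$-norm bounded by a constant. Lemma~\ref{lem:response} gives $X-x=O(\lambda)$, and then $X-X^0=\RR[E(X)-E(x)]=O(\lambda^2)$. The operator $e\mapsto e(X)-e(x)-\nabla e(x)(X-x)$ has $\nn\cdot$-norm at most $C\nn{X-x}^2$. Therefore
\[
X-X^1=\RR\big[E(X)-E(x)-\nabla E(x)(X-x)+\nabla E(x)(X-X^0)\big]=O(\lambda^3).
\]
Next, $DX=DX^0+\RR[\nabla E(X)DX]$. As $\int_0^\sigma a\leq\sqrt{A\theta}$, Gronwall's lemma shows that $\nn{DX}_p$ is finite. For small $\lambda$, Lemma~\ref{lem:response} lets us absorb the last term. So $DX=O(\lambda)$ and $DX-DX^0=O(\lambda^2)$. It follows that
\begin{align*}
DX^1-DX^0&=\RR[\nabla E(x)DX^0]=O(\lambda^2),\\
DX-DX^1&=\RR\big[(\nabla E(X)-\nabla E(x))DX+\nabla E(x)(DX-DX^0)\big]=O(\lambda^3).
\end{align*}
The velocity bounds come from the same identities and $|\zeta_\theta|\leq a_\theta\nn\Lambda$, because $h^{-1/12}\lambda=h^{1/3}$ and $h^{-1/12}\lambda^2=h^{3/4}$. Absorption applies in the same way to $\nabla_xX=\mathrm{Id}+\RR[\nabla E(X)\nabla_xX]$.
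\end{proof}

\subsection{Approximation in total variation}

Fix a smooth $\chi\colon\R_+\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Let $\mathsf T$ be a $C^1$ map of $\R^d$ with $\mathsf T-\mathrm{id}$ bounded, or a $C^1$ map of $\T^d$ homotopic to the identity. It has degree one, so $\int(\varphi\gamma)\circ\mathsf T\,\det\nabla\mathsf T=\int\varphi\gamma$ for $\varphi\in C_c$ and continuous integrable $\gamma$. Consequently
\begin{equation}\label{degree}
\|\mathsf T_\#\gamma-\gamma\|_1\leq\int|\gamma-(\gamma\circ\mathsf T)\det\nabla\mathsf T|.
\end{equation}

\begin{lemma}\label{lem:tv}
Let $\mathcal N$ be a standard Gaussian vector of $\R^d$ and $\mathsf r\in C^1(\R^d;\R^d)$. The laws of $\mathcal N$ and $\mathcal N+\mathsf r(\mathcal N)$ differ in total variation by at most $C_d\,\E\big[(\<\cdot\>|\mathsf r|+|\nabla\mathsf r|+|\nabla\mathsf r|^d)(\mathcal N)\big]$.
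\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
Let $\tilde{\mathsf r}(z)=\chi(\<z\>^2|\mathsf r|^2)\mathsf r$. Then $\P(\tilde{\mathsf r}\neq\mathsf r)\leq2\E[\<\mathcal N\>|\mathsf r|]$. Moreover $\<z\>|\tilde{\mathsf r}|\leq1$ and $|\nabla\tilde{\mathsf r}|\leq C(|\nabla\mathsf r|+|\mathsf r|\wedge1)$. With $\gamma$ the Gaussian density and $\mathsf T=\mathrm{id}+\tilde{\mathsf r}$, we have
\[
|\gamma\circ\mathsf T/\gamma-1|\leq C\<z\>|\tilde{\mathsf r}|\leq C,\qquad|\det\nabla\mathsf T-1|\leq C(|\nabla\tilde{\mathsf r}|+|\nabla\tilde{\mathsf r}|^d).
\]
The result follows from \eqref{degree}.
\end{proof}

\begin{proposition}\label{prop:gauss}
There is a function $Z\geq0$ of the force, with $\|Z\|_{L^p}\leq C_ph^{3/4}$ for all $p<\infty$, such that for every $\ell>0$,
\begin{align}
\sup_{\theta/2\leq s\leq\theta}\|(1-P_\ell)\rho(f_s)\|_1&\leq Z+C\Upsilon,\label{gaussrho}\\
\|(1-P_\ell)f_\theta\|_1&\leq Z+C\Upsilon+C\P^E(a_\theta>h^{-1/12}),\label{gaussf}
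\end{align}
where $\Upsilon=(\ell/\sqrt h)^{12}+e^{-\theta^{1/4}}+\P^E(\En>A/2)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
The constant $C$ obtained below does not depend on $p$, and we take the smallest possible $Z$. The left-hand sides are bounded, so we may assume that $\theta$ is large and, when estimating $\|Z\|_{L^p}$, that $h$ is small. We first prove \eqref{gaussf}. Let $\Phi=((X_\theta-x)/\sqrt h,V_\theta)$, and define $\Phi^0$, $\Phi^1$ in the same way.

\textbf{Step 1. Non-degeneracy.} We claim that there is $c_0>0$ such that, outside an event of probability $Ce^{-\theta^{1/4}}$ determined by the collision times, $\mathsf v_{\theta/2}\geq c_0\theta$ and the covariance of $\Phi^0$ given $\mathcal A$ is at least $c_0$. This covariance is
\[
\begin{pmatrix}\mathsf v_\theta/\theta&\mathsf c/\sqrt\theta\\ \mathsf c/\sqrt\theta&\mathsf d\end{pmatrix}\otimes\mathrm{Id}.
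\]
In the FP case, $0\leq\mathsf c\leq1$ and $\mathsf d=1-e^{-2\theta}$, which proves the claim. In the LB case, we require a collision in $(0,\theta/4]$, at most $\theta$ collisions in $(0,\theta/2]$, and a collision in $(\theta-\theta^{1/4},\theta]$. Then $\mathsf v_\theta\geq\mathsf v_{\theta/2}\geq\theta/16$ by the Cauchy-Schwarz inequality. Also $\mathsf d=1$, and $\mathsf c\leq\theta^{1/4}$ is the time elapsed since the last collision. The claim follows.

\textbf{Step 2. Comparison.} On $\{\sigma=\theta,\ a_\theta\leq h^{-1/12}\}$, set
\[
\eta=|\Phi-\Phi^1|+|D\Phi-D\Phi^1|,\qquad\eta'=|D\Phi^1-D\Phi^0|,
\]
and set $\eta=\eta'=0$ elsewhere. By Lemma~\ref{lem:picard}, $\|\eta\|_{L^p}\leq C_ph^{3/4}$ and $\|\eta'\|_{L^p}\leq C_ph^{1/3}$. Let $\Sigma$ be the covariance of $\Phi^1$ given $\mathcal A$, and $\mathcal B=\{\Sigma\geq c_0/4,\ a_\theta\leq h^{-1/12}\}\in\mathcal A$. By Step~1,
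\[
\P^E(\mathcal B^c)\leq C\Upsilon+\P^E(a_\theta>h^{-1/12})+C\E^E[\eta'^3].
\]
The cut-off $\psi=\chi(\En/A)$ vanishes, with its derivative, unless $\sigma=\theta$. Furthermore $|D\psi|\leq CA^{-1}\mathbf 1_{\En<A}\int_0^\theta|w||Dw|\leq C$.

On $\mathcal B$, the vector $\mathcal N=\Sigma^{-1/2}(\Phi^1-\E[\Phi^1|\mathcal A])$ consists of $2N$ orthonormal coordinates of the Gaussian noise. Freeze the other coordinates and apply Lemma~\ref{lem:tv} to $\mathsf r=\psi\Sigma^{-1/2}(\Phi-\Phi^1)$, which satisfies $|\mathsf r|+|\nabla\mathsf r|\leq C\eta$. We find that, on $\mathcal B$, the laws of $\Phi$ and $\Phi^1$ given $\mathcal A$ differ by at most
\[
2\P(\En>A/2\,|\,\mathcal A)+C\,\E[\eta^2+\eta^{4N}|\mathcal A]^{1/2}.
\]

\textbf{Step 3. Conclusion.} On $\mathcal B$, the density $g$ of $(X^1_\theta,V^1_\theta)$ given $\mathcal A$ satisfies $\|\nabla^{12}g\|_1\leq Ch^{-6}$. The moments of positive order of $\phi$ vanish, so $\|(1-P_\ell)g\|_1\leq C(\ell/\sqrt h)^{12}$. Applying $\E^E$ gives \eqref{gaussf}, with
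\[
Z\leq C\,\E^E[\eta^2+\eta^{4N}]^{1/2}+C\,\E^E[\eta'^3].
\]
For \eqref{gaussrho} we use $\Phi=(X_s-x)/\sqrt h$. Then $\Phi^0$ has covariance $\mathsf v_s/\theta\geq c_0$, and no condition on $a_\theta$ is needed. The bounds on $\eta$ and $\eta'$ hold for their suprema over $s$, which gives a single $Z$ for all $s$.
\end{proof}

\subsection{Regularity above the scale \texorpdfstring{$\eps$}{epsilon}}\label{sec:reg}

We return to the original time variable. Let $1<\kappa<2$. Bernstein's inequality for the dyadic blocks $(P_{2^i\ell}-P_{2^{i+1}\ell})\mu$ gives the following implication, for $\|\mu\|_1\leq1$:
\begin{equation}\label{bern}
\begin{gathered}
\|(1-P_\ell)\mu\|_1\leq(\ell/\bar\ell)^\kappa\ \mbox{ for all }\ell\geq\eps\\
\Longrightarrow\quad\ell^j\|\nabla^jP_\ell\mu\|_1\leq C_j(\ell/\bar\ell)^{j\wedge\kappa}\ \mbox{ for all }\ell\geq\eps,\ j\geq1.
\end{gathered}
\end{equation}
By Minkowski's inequality, it also holds for bounds in expectation or in the sense of $\preceq$.

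\begin{corollary}\label{cor:reg}
Assume $|V_\ini|\leq2\tau$. Let $\eps\leq\ell\leq\bar\ell$ and $y=\ell/\bar\ell$. Then
\begin{equation}\label{besov}
\|(1-P_\ell)f_\tau\|_1\preceq y^{4/3},\qquad\ell\|\nabla P_\ell f_\tau\|_1\preceq y.
\end{equation}
The function $g=\chi(y^{2/63}|v|^2)P_\ell f_\tau$ satisfies
\begin{equation}\label{split}
\|f_\tau-g\|_{0,3}+\ell^2\|g\|_{2,3}+\ell^2\|g\|_{1,3}^2\preceq y^{9/7}.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
For the first bound we may assume $y$ small. Apply \eqref{gaussf} on $[\tau-\theta,\tau]$ with $\theta=\lfloor\frac12\delta^{-2}y^{16/9}\rfloor$. Since $\delta\leq y$, we have $\lfloor\frac12y^{-2/9}\rfloor\leq\theta\leq\tau/2$, and $h$ is comparable to $\bar\ell^2y^{16/9}$. Thus $h^{3/4}$, $(\ell/\sqrt h)^{12}$ and $e^{-\theta^{1/4}}$ are at most $Cy^{4/3}$. By \eqref{mprop}, \eqref{vel} and \eqref{energy}, $\|\En\|_{6,E}\leq C\theta\mm_\tau$ and $\|a_\theta\|_{12,E}\leq C\sqrt{\mm_\tau}$. By Markov's inequality, the two probabilities in \eqref{gaussf} are at most $C\mm_\tau^6h$. This proves the first bound.

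From \eqref{bern} we get the second bound, and $\ell^2\|\nabla^2P_\ell f_\tau\|_1\preceq y^{4/3}$. On the support of $g$, we have $\<v\>^3\leq Cy^{-1/21}$, and $\frac43-\frac1{21}=\frac97$. The part of $f_\tau$ removed by the cut-off has $\|\cdot\|_{0,3}$-norm at most $Cy^2\E^E\<V_\tau\>^{129}\preceq y^2$, by \eqref{vel}. This gives \eqref{split}.
\end{proof}

\section{Local equilibrium}\label{sec:le}

\begin{proof}[Proof of Theorem~\ref{th:rate}~(i)]
Both left-hand sides are at most $C\mm_\tau^8$, so we may assume that $\delta$ is small. Note that $\tau\geq\delta^{-2}$. We truncate the datum at level $\tau$, at a cost $\preceq\delta^2$. Let $\theta=\lceil2\log(1/\delta)\rceil$ and $s=\tau-\theta\geq\tau/2$. Let $g$ be given by Corollary~\ref{cor:reg} at time $s$ with $\ell=\eps$, and let $\varrho=\rho(g)$. Passing from $\mm_s$ to $\mm_\tau$, or applying Lemma~\ref{lem:unp} on $[s,\tau]$, costs a power of $\theta$. These losses are absorbed because $\frac97>\frac54$.

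\textbf{Step 1. Approximate solution.} For $s\leq r\leq\tau$, set
\[
g^0_r=U_{s,r}g,\qquad g^1_r=-\int_s^rU_{r',r}(v\cdot\nabla_xg^0_{r'})\,dr'.
\]
The function $g^0+\eps g^1$ solves \eqref{kin} with the source $\eps^2v\cdot\nabla_xg^1$. By Lemma~\ref{lem:unp}, $\|g^1_r\|_{1,1}\leq C\theta^{11}\mm_\tau^5\|g\|_{2,2}$. The $L^1$ contraction property and \eqref{split} give
\begin{equation}\label{hilbert}
\|f_\tau-g^0_\tau-\eps g^1_\tau\|_1+\eps^2\|g^1_\tau\|_{1,1}\preceq\delta^{5/4}.
\end{equation}

\textbf{Step 2. The corrector.} We have $g^0_r=\varrho\bar M_r+U_{s,r}(1-\Pi_s)g$ and
\[
(1-\Pi_\tau)g^1_\tau=-\int_s^\tau U_{r,\tau}(1-\Pi_r)(v\cdot\nabla_xg^0_r)\,dr.
\]
By the last bound of Lemma~\ref{lem:unp}, three terms carry a factor $e^{-\theta}\leq\delta^2$. They are $(1-\Pi_\tau)g^0_\tau$, the contribution of $U_{s,r}(1-\Pi_s)g$ to the integral above, and the part $r<s$ of the integral \eqref{corrector}. Applying $1-\Pi_\tau$ in \eqref{hilbert}, we obtain
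\begin{equation}\label{ce}
\|(1-\Pi_\tau)f_\tau-\eps\,\mathcal C_\tau\varrho\|_1\preceq\delta^{5/4}.
\end{equation}

\textbf{Step 3. The density.} Integrating \eqref{hilbert} in $v$ gives $\|\rho(f_\tau)-\varrho-\eps\rho(g^1_\tau)\|_1\preceq\delta^{5/4}$. The operator $\eps P_\eps$ is bounded from $L^1$ to $W^{1,1}$, and $\|(1-P_\eps)\varrho\|_{W^{1,1}}\leq C\eps\|\varrho\|_{W^{2,1}}$. Therefore
\[
\eps\|P_\eps\rho(f_\tau)-\varrho\|_{W^{1,1}}\preceq\delta^{5/4}.
\]
With \eqref{ce}, this is the second estimate of the theorem. The first one follows, since $\eps\|P_\eps\rho(f_\tau)\|_{W^{1,1}}\preceq\delta$ by \eqref{besov}.
\end{proof}

\section{Diffusion-approximation}\label{sec:da}

As in the theory of stochastic flows \cite{Kun}, we identify the limit through the motion of $n$ particles in the same force, with independent initial states and collision noises. We keep the notation $(X,V)$ for this system, and let $E$, $R$ and $\bar V$ act on each particle. Its law given $E$ is $f_s^{\otimes n}$. By tightness of the data and truncation, it is enough to prove Theorem~\ref{th:main} when $|V_\ini|\leq L$ for a fixed $L$. We assume this up to the end of Section~\ref{sec:concl}. Then $\sup_{s,\eps}\E|V_s|^2<\infty$ by \eqref{vel}.

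\subsection{Perturbed test-function}

We use the method of \cite{PSV}, with the first corrector of \cite{DV}. For $\Psi\in C^3(\T^{nN})$, let
\[
\mathsf g_s(x,v)=v\cdot\nabla_x\big[(v+R_s(x))\cdot\nabla\Psi(x)\big],\qquad\bar{\mathsf g}_s(x)=\mathsf g_s(x,\bar V_s(x)).
\]
The process $V-\int_0^\cdot(E(X)-V)$ is a martingale. Together with \eqref{product}, this shows that
\begin{equation}\label{mart}
\Psi(X_s)+\eps(V_s+R_s(X_s))\cdot\nabla\Psi(X_s)-\eps^2\int_0^s\mathsf g_r(X_r,V_r)\,dr
\end{equation}
is a martingale. By Lemma~\ref{lem:cov}, $\E\bar{\mathsf g}_s=\LL_n\Psi$, where
\[
\LL_n=\sum_{i=1}^n\big(\tilde K(x^i):\nabla_i^2+\beta(x^i)\cdot\nabla_i\big)+\sum_{i,j=1}^nH(x^i,x^j):\nabla_i\otimes\nabla_j.
\]

\subsection{Limit SPDE}\label{sec:limit}

By Lemma~\ref{lem:cov}, the kernel $H$ is continuous and non-negative definite. Mercer's theorem gives $H=\sum_k\varphi_k\otimes\varphi_k$ and $S^{1/2}W=\sum_k\varphi_kW^k$. Moreover
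\[
2\sum_k|\varphi_k(x)-\varphi_k(y)|^2=\E|\Delta_0(x)-\Delta_0(y)|^2\leq C|x-y|^2.
\]
The functions $\beta$ and $\tilde K^{1/2}$ are Lipschitz too. With an independent Brownian motion $B$, the equation
\[
d\mathsf X=\beta(\mathsf X)dt+\sqrt2\,\tilde K^{1/2}(\mathsf X)dB-\sqrt2\sum_k\varphi_k(\mathsf X)dW^k,\qquad\mathsf X_0\sim\rho_\ini,
\]
is thus well posed. By It\^o's formula, the law $\rho_t$ of $\mathsf X_t$ given $W$ solves \eqref{spde} against smooth test-functions. A system of $n$ copies, independent given $W$, is the unique solution of the martingale problem for $\LL_n$.

The operator $\LL_n$ is uniformly elliptic with Lipschitz coefficients. Its Cauchy problem has classical solutions and a positive continuous fundamental solution \cite{Fri}. By Doeblin's theorem, its semi-group converges exponentially fast in total variation, uniformly in the starting point, to an invariant law $\nu_n$.

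Uniqueness for \eqref{spde} follows from a classical two-point argument. If $\rho,\rho'$ are adapted continuous $\mathcal P$-valued solutions with the same $W$, then $\E[\rho\otimes\rho]$, $\E[\rho\otimes\rho']$ and $\E[\rho'\otimes\rho']$ solve $\partial_t\mu=\LL_2^*\mu$ with the same datum. By duality they coincide, so $\E\<\rho_t-\rho'_t,\varphi\>^2=0$ for all smooth $\varphi$.

\subsection{Tightness}

Given arbitrary times $s_\eps\geq0$, we set $X^\eps(t)=X_{s_\eps+t/\eps^2}$.

\begin{proposition}[Tightness]\label{prop:tight}
The processes $X^\eps$ are tight in $C([0,T];\T^{nN})$ as $\eps\to0$, and
\begin{equation}\label{equi}
\lim_{\ell\to0}\limsup_{\eps\to0}\E\sup_{t_0\leq t\leq T}\|(1-P_\ell)\rho^\eps_t\|_1=0.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
We may take $n=1$. Fix a small $\ell$ and let $\theta=2\lfloor\ell/(2\eps^2)\rfloor$, so that $h\to\ell$. Consider the windows of length $\theta$ starting at $s_\eps+i\theta/2$, for $0\leq i\leq3T/\ell$. By stationarity and Birkhoff's theorem, the averages of $\ee$ on these windows converge jointly in law to one and the same variable, of mean $\E\ee_0$. By \eqref{vel}, $\|V_0\|_{24,E}^2/\theta\to0$ in probability on each window. Let $K\geq1$. By \eqref{energy}, with probability at least $1-C/K-o(1)$, all the windows satisfy
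\[
\P^E(\En>A/2)\leq CK^{12}h^2.
\]
By Lemma~\ref{lem:picard} with $p=4$, the probability that $X$ moves by more than $\eta$ in some window is therefore at most
\[
C/K+C_T\,\ell^{-1}\big(K^{12}\ell^2+\eta^{-4}\ell^{5/3}\big)+o(1).
\]
Letting $\eps\to0$, $\ell\to0$ and $K\to\infty$ proves tightness. For \eqref{equi}, take $s_\eps=0$ and apply \eqref{gaussrho} on each window. Since $\E\max_iZ_i^2\leq C_T\ell^{1/2}$, the upper limit in $\eps$ is at most $C_T(K^{-1}+\ell^{1/4}+\ell^6+K^{12}\ell^2)$.
\end{proof}

\subsection{Convergence of the particle system}

\begin{proposition}[Martingale problem]\label{prop:mp}
Every limit in law of $(X^\eps)$ solves the martingale problem for $\LL_n$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:mp}]
The middle term of \eqref{mart} tends to zero in $L^1$. It is thus enough to show that, for every $t$,
\begin{equation}\label{aver}
\eps^2\int_{s_\eps}^{s_\eps+\tau}\big(\mathsf g_r(X_r,V_r)-\LL_n\Psi(X_r)\big)dr\to0\quad\mbox{in }L^1.
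\end{equation}
For each particle,
\[
V_s-\bar V_s(X_s)=k(0,s)(V_\ini-\bar V_0(X_s))+\int_0^sk(r,s)\big(E_r(X_r)-E_r(X_s)\big)dr.
\]
The first term has $L^2$ norm at most $Ce^{-s/2}$. The integrand has $L^2$ norm at most $Ce^{(r-s)/2}$. For fixed $s-r$, this norm tends to zero uniformly in $s$, because $\E|X_s-X_r|\leq C\eps(s-r)$ and the variables $\|E_r\|_F^2$ are uniformly integrable. We may therefore replace $\mathsf g_r(X_r,V_r)$ by $\bar{\mathsf g}_r(X_r)$ in \eqref{aver}.

The process $\bar{\mathsf g}$ is stationary, with $\E\|\bar{\mathsf g}_0\|_{C^1}<\infty$. It is ergodic, since $E$ is ergodic and the collision noise is mixing. Freezing $X$ on a block of fixed length $\theta$ gives, uniformly in $s$,
\[
\E\Big|\frac1\theta\int_s^{s+\theta}(\bar{\mathsf g}_r-\LL_n\Psi)(X_r)\,dr\Big|\leq\E\Big\|\frac1\theta\int_0^\theta(\bar{\mathsf g}_r-\LL_n\Psi)\,dr\Big\|_\infty+o(1).
\]
The first term on the right tends to zero as $\theta\to\infty$, by the mean ergodic theorem in $C(\T^{nN})$. This proves \eqref{aver}.
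\end{proof}

\subsection{Strong convergence}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Step 1. Bounded time intervals.} The modulus of continuity of $\rho^\eps$ for the Wasserstein distance is at most the conditional expectation of that of one particle. Hence $\rho^\eps$ is tight in $C([0,T];\mathcal P)$. By Proposition~\ref{prop:mp} with $s_\eps=0$, the moments
\[
\E\prod_{i=1}^n\<\rho^\eps_{t_i},\varphi_i\>=\E\prod_{i=1}^n\varphi_i(X^i_{t_i/\eps^2})
\]
converge to those of $\rho$. The variables being bounded, $\rho^\eps\to\rho$ in law in $C([0,T];\mathcal P)$. For each $\ell$, it follows that $P_\ell\rho^\eps\to P_\ell\rho$ in law in $C([0,T];L^1)$. By \eqref{equi} and lower semi-continuity, $\E\sup_{[t_0,T]}\|(1-P_\ell)\rho_t\|_1\to0$ as $\ell\to0$. Thus $\rho\in C([t_0,T];L^1)$, and \eqref{equi} gives convergence in law in this space.

\textbf{Step 2. Initial time.} Assume that $(f^\eps_\ini)$ converges in $L^1$. We have to prove \eqref{equi} with $t_0=0$. By contraction, we may replace the data by a fixed $f_\ini\in C^\infty_c$. Consider the window $[0,\theta]$. For a given initial velocity $v$, the event $\{\En<A\}$ does not depend on the starting point, and by \eqref{energy} its complement has probability at most $Ch^{1/6}$. On this event, apply \eqref{degree} to $\gamma=f_\ini(\cdot,v)$ and to the map $x\mapsto X_s$. The right-hand side is at most
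\[
C\int_{\T^N}\big(|X_s-x|+|\nabla_xX_s-\mathrm{Id}|+|\nabla_xX_s-\mathrm{Id}|^N\big)dx.
\]
Lemma~\ref{lem:picard} gives $\E\sup_{t\leq h}\|\rho^\eps_t-\rho(f_\ini)\|_1\leq Ch^{1/6}$ for small $h$. This completes the proof of (i).

\textbf{Step 3. Large times.} By Theorem~\ref{th:rate}~(i), $\E\|f^\eps_t-\rho^\eps_t\bar M_\tau\|_1\leq CK^c\delta+C/K$ for every $K\geq1$. This gives the second limit in (ii). In the same way, \eqref{besov} gives
\begin{equation}\label{equi2}
\lim_{\ell\to0}\limsup_{\eps\to0}\sup_{t\geq t_0}\E\|(1-P_\ell)\rho^\eps_t\|_1=0,
\end{equation}
and the same bound passes to $\rho_t$. For the first limit in (ii), by (i), it is enough to consider times $t_\eps\to\infty$. Apply Proposition~\ref{prop:mp} with $s_\eps=(t_\eps-T)/\eps^2$. Every weak limit of $\E[(\rho^\eps_{t_\eps})^{\otimes n}]$ is then within $Ce^{-cT}$ of $\nu_n$. As $T$ is arbitrary, it equals $\nu_n$, which is also the limit of $\E[\rho_{t_\eps}^{\otimes n}]$. So $\rho^\eps_{t_\eps}$ and $\rho_{t_\eps}$ have the same limit in law in $\mathcal P$. Since $\Xi\circ P_\ell$ is continuous on $\mathcal P$, we conclude by \eqref{equi2}.

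\textbf{Step 4. Uniform local equilibrium.} Assume $\E\|E_0\|_F^4<\infty$, and set
\[
\mathsf b_s=\int_{-\infty}^se^{(r-s)/2}(1+\|E_r\|_F^2)\,dr,\qquad\mathsf b=\sup_{0\leq s\leq T/\eps^2}\mathsf b_s.
\]
As $\sup_{[0,1]}\mathsf b_s\leq2\mathsf b_1\in L^2$, stationarity gives $\eps\mathsf b\to0$ in probability. By \eqref{vel}, $\|u_s\|_F^2+\E^E|V_s|^2\leq C\mathsf b$ for $0\leq s\leq T/\eps^2$. Fix a large $\theta$, and let $t\in[t_0,T]$ and $s=\tau-\theta$.

In the LB case, let $\varrho=P_\ell\rho(f_\tau)$. Then
\[
(\partial_r+\eps v\cdot\nabla_x+E\cdot\nabla_v+1)(f_r-\varrho\bar M_r)=(\rho(f_r)-\varrho)M-\eps v\cdot\nabla_x(\varrho\bar M_r).
\]
By \eqref{Mbar}, $\|v\cdot\nabla_x(\varrho\bar M_r)\|_1\leq C\mathsf b\|\varrho\|_{W^{1,1}}$. Hence
\[
\|f_\tau-\varrho\bar M_\tau\|_1\leq Ce^{-\theta}+\sup_{s\leq r\leq\tau}\|\rho(f_r)-\varrho\|_1+C\eps\mathsf b/\ell.
\]
By (i), the supremum over $t$ of the middle term tends to zero in probability when $\eps\to0$ and then $\ell\to0$.

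In the FP case, the relative velocity $Y=V-u(X)$ solves
\begin{equation}\label{rel}
dY=-Y\,dr+\sqrt2\,dB-\eps\,V\cdot\nabla u(X)\,dr.
\end{equation}
For small $\eps$, it follows that $\E^E|Y_s|\leq C(1+\eps\mathsf b)$. On the window $[s,\tau]$, compare $(X,V)$ with $(X^0,V^0)$. By the theorems of Girsanov and Pinsker, their laws given $E$ differ by at most
\[
C\Big(\E^E\int_s^\tau|E_r(X_r)-E_r(X_s)|^2dr\Big)^{1/2}\leq C_\theta\,\eps\mathsf b.
\]
Given $\mathcal A$, the pair $(X^0_\tau,V^0_\tau)$ is Gaussian with correlation at most $C\theta^{-1/2}$. Its law is thus within $C\theta^{-1/2}$ of the product of its marginals. The second marginal has mean $u_\tau(X_s)+e^{-\theta}Y_s$ and variance $1-e^{-2\theta}$. Also $\E^E|u_\tau(X^0_\tau)-u_\tau(X_s)|\leq C_\theta\eps\mathsf b$. If $\varrho$ is the law of $X^0_\tau$ given $E$, we get
\[
\|f_\tau-\varrho\bar M_\tau\|_1\leq C\theta^{-1/2}+C_\theta\,\eps\mathsf b.
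\]
In both cases, $\|(1-\Pi_\tau)f_\tau\|_1\leq2\min(1,\|f_\tau-\varrho\bar M_\tau\|_1)$. Letting $\eps\to0$, $\ell\to0$ and $\theta\to\infty$ proves (iii).
\end{proof}

\subsection{Correlation functions}

\begin{proof}[Proof of Theorem~\ref{th:rate}~(ii)]
We may assume that $\delta$ is small, and truncate the datum at level $\tau$. The process $\mm$ is now bounded, and so is $\E^E|V_s|^3$. We call \emph{weight} a polynomial $\mathsf p(x,v)$ of degree at most $3$ in $v$, whose coefficients may depend on $E$ and are bounded in $C^2(\T^{nN})$ by a constant.

\textbf{Step 1. Regularity of the moments.} Let $\mathsf p$ be a weight, $\tau/2\leq s\leq\tau$ and $\mu=\int\mathsf p\,f_s^{\otimes n}dv$. Replace $f_s$ by the function $g$ of \eqref{split}, and use $\|(1-P_\ell)\,\cdot\,\|_1\leq C\ell^2\|\nabla^2\cdot\|_1$ on the resulting term. This gives
\begin{equation}\label{mu}
\E\|(1-P_\ell)\mu\|_1\leq C(\ell/\bar\ell)^{9/7},\qquad\ell\geq\eps.
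\end{equation}
Taking $\mathsf p=1$ and letting $\eps\to0$ with a fixed datum, we get the same bound for $\E[\rho_t^{\otimes n}]$, for every $\ell>0$. It is therefore enough to test the difference in (ii) against $P_\eps\varphi$, with $\|\varphi\|_\infty\leq1$.

\textbf{Step 2. Backward equation.} Subtract a constant so that $\<\nu_n,P_\eps\varphi\>=0$, and let $\Psi_r=e^{\eps^2(\tau-r)\LL_n}P_\eps\varphi$. We must estimate $I=\E\Psi_\tau(X_\tau)-\E\Psi_0(X_0)$. The coefficients of $\LL_n$ are $C^3$. The Schauder estimates \cite{Fri} and the exponential convergence to $\nu_n$ give, for $j\leq3$,
\[
\|\nabla^j\Psi_r\|_\infty\leq C\ell_r^{-j}d_r,\qquad\ell_r=1\wedge\eps\sqrt{1+\tau-r},\qquad d_r=e^{-c\eps^2(\tau-r)}.
\]
For a weight $\mathsf p$ and $1\leq|\alpha|=j\leq3$, we deduce
\begin{equation}\label{key}
|\E[(\mathsf p\,\partial^\alpha\Psi_r)(X_s,V_s)]|\leq
\begin{cases}C\ell_r^{-j}d_r&\mbox{for all }s,\\ C\ell_r^{-j}(\ell_r/\bar\ell)^{j\wedge(9/7)}d_r&\mbox{for }\tau/2\leq s\leq\tau.\end{cases}
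\end{equation}
For the second line, write $\mu=(1-P_{\ell_r})\mu+P_{\ell_r}\mu$, integrate by parts in the second term, and use \eqref{mu} and \eqref{bern}.

\textbf{Step 3. Second corrector.} Define $\mathsf g_r$ with $\Psi=\Psi_r$, and for $s\leq r$ set
\[
\phi_{s,r}(x,v)=\E\Big[\mathsf g_r\Big(x,\,k(s,r)v+G_{s,r}+\int_s^rk(r',r)E_{r'}(x)\,dr'\Big)\Big|\G_s\Big]-\LL_n\Psi_r(x).
\]
Then $\phi_{s,r}=\sum_{1\leq|\alpha|\leq2}\mathsf p_\alpha\partial^\alpha\Psi_r$, where $\mathsf p_\alpha$ has degree at most $2$ in $v$. We claim that its coefficients are bounded in $C^3$ by $C(1+r-s)^{-2}$.

Let $s'=(s+r)/2$. In the first term, and in $\LL_n\Psi_r=\E\bar{\mathsf g}_r$, replace the velocity by $G_{s',r}+\int_{s'}^rk(r',r)E_{r'}dr'$. The error contains a factor $k(s',r)$, so it is exponentially small in $r-s$. We then integrate the collision noise. What remains is an average over $r_1,r_2\in[s',r]$, of bounded total mass, of centered conditional expectations of $E_{r_1}\otimes E_{r_2}$, of $E_{r_1}\otimes R_r$, and of first derivatives of the latter. By Definition~\ref{def:rapid}, used at times $s$ and $r_1$,
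\[
\big\|\E[E_{r_1}\otimes E_{r_2}|\G_s]-\E[E_{r_1}\otimes E_{r_2}]\big\|_{C^4}\leq C\big(1+(r_1-s)\vee(r_2-r_1)\big)^{-3}
\]
for all $r_2\geq r_1\geq s$. Integrating over $r_2\in[r,\infty)$ handles the terms with $R_r$, and the claim follows.

\textbf{Step 4. Conclusion.} Duhamel's formula between \eqref{kin} and the equation with $\eps=0$ gives, since $f_s$ is $\G_s$-measurable,
\[
\E[\mathsf g_r(X_r,V_r)-\LL_n\Psi_r(X_r)]=\E\phi_{0,r}(X_0,V_0)+\eps\int_0^r\E[V_s\cdot\nabla_x\phi_{s,r}(X_s,V_s)]\,ds.
\]
We insert this in \eqref{mart}, written for the time-dependent function $\Psi_r$. Omitting the arguments, we find
\begin{multline*}
I=-\eps\Big[\E[(V_r+R_r)\cdot\nabla\Psi_r]\Big]_{r=0}^{r=\tau}+\eps^2\int_0^\tau\E\phi_{0,r}\,dr\\
-\eps^3\int_0^\tau\E[(V_r+R_r)\cdot\nabla\LL_n\Psi_r]\,dr+\eps^3\int_0^\tau\!\!\int_0^r\E[V_s\cdot\nabla_x\phi_{s,r}]\,ds\,dr.
\end{multline*}
Each term is estimated by \eqref{key}. Note that $\ell_r\geq\bar\ell/2$ for $r\leq3\tau/4$, and that $\ell_r\geq\eps$ always. The first term is at most $C\delta$. The second is at most $C(\delta^2+1/\tau)\leq C\delta^2$. We split the last two terms into three parts.
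\begin{itemize}
\item The part $r\leq3\tau/4$ is at most $C\delta^3\int_0^\tau d_r\,dr\leq C\delta$.
\item The part $r>3\tau/4$, $s<\tau/2$ of the double integral is at most $C\tau^{-1}\eps^3\int_0^\tau\ell_r^{-3}d_r\,dr\leq C/\tau$.
\item On the rest, the second line of \eqref{key} applies, and gives
\[
C\eps^3\bar\ell^{-9/7}\int_0^\tau\ell_r^{-12/7}d_r\,dr\leq C\eps\bar\ell^{-9/7}\int_0^t(y\wedge1)^{-6/7}e^{-cy}dy\leq C\delta.
\]
\end{itemize}
Hence $|I|\leq C\delta$.
\end{proof}

\appendix

\section{Optimality}\label{app}

We prove the three assertions of Remark~\ref{rk:opt}.

\paragraph{The rates.} Take the FP case, $E=0$ and $f_\ini=\rho_\ini(x)M(v-e_1)$, where $e_1$ is the first basis vector. Then $\rho$ solves the heat equation. The density $\rho^\eps_t$ is the convolution of $\rho_\ini$ with a Gaussian law of mean $\eps(1-e^{-\tau})e_1$ and variance $2t+O(\eps^2)$. With the expansion in Theorem~\ref{th:rate}~(i), this gives
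\[
\eps^{-1}\|\rho^\eps_t-\rho_t\|_1\to\|\partial_1\rho_t\|_1,\qquad\eps^{-1}\|f^\eps_t-\rho^\eps_tM\|_1\to\sqrt{2/\pi}\,\|\nabla\rho_t\|_1.
\]
For $t\leq1$, both limits are at least $ct^{-1/2}$ when $\rho_\ini$ is close enough to a Dirac mass.

\paragraph{The fourth moment.} Take the FP case, $N=1$, a fixed datum with compact support, and $E_s(x)=\alpha_{\lfloor s+U\rfloor}\sin2\pi x$. Here the $\alpha_n$ are i.i.d.\ and symmetric, with $\P(|\alpha_0|>y)=y^{-4}$ for $y\geq1$. This force is admissible and has all moments of order less than four.

Since $\P(1\leq\eps\alpha_0^2\leq2)=\frac34\eps^2$, with probability bounded below, $[t_0/\eps^2,T/\eps^2]$ contains an interval of constancy $[s,s+1)$ whose amplitude satisfies $1\leq\eps\alpha^2\leq2$. We work on this event and take the first such interval. Given its position, the earlier amplitudes have bounded first moments, so $\|u_s\|_F$ and $V_s$ are bounded in probability. For $r\in[s,s+1]$, with errors understood in probability, $X_r=X_s+O(\sqrt\eps)$ and
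\[
V_r=\alpha(1-e^{s-r})\sin2\pi X_s+O(1),\qquad\partial_xu_r(X_r)=2\pi\alpha(1-e^{s-r})\cos2\pi X_s+O(1).
\]
By \eqref{rel},
\[
Y_{s+1}=e^{-1}Y_s+G_{s,s+1}-c_1\eps\alpha^2\sin4\pi X_s+o(1),\qquad c_1=\pi\int_0^1e^{y-1}(1-e^{-y})^2dy\in(0,\tfrac\pi2).
\]
Suppose that the conclusion of Theorem~\ref{th:main}~(iii) holds. Given $E$, both $Y_s$ and $Y_{s+1}$ are then asymptotically standard Gaussian, and $Y_s$ is asymptotically independent of $X_s$. Computing $\E^E\cos Y_{s+1}$ in two ways, we get $\E^E\cos(c_1\eps\alpha^2\sin4\pi X_s)\to1$. So $\rho(f_s)$ concentrates on four points. This contradicts the tightness of $\rho^\eps$ in $C([t_0,T];L^1)$.

\paragraph{The space.} Take the LB case and $E=0$. Let $g$ be a probability density on $\T^N$ which belongs to no $L^p$, $p>1$, and, if $N\geq2$, does not belong to $H^{-1}$. For $t_1\in(t_0,T)$, let $f^\eps_\ini=g(x+t_1v/\eps)M(v)$. All the moments of $f^\eps_\ini$ are bounded and $\rho(f^\eps_\ini)\to1$ uniformly, so the hypotheses of \cite{DV} hold. Counting only the particles which have not collided, we obtain $\rho^\eps_{t_1}\geq e^{-t_1/\eps^2}g$. Hence, for every $\eps$, the density $\rho^\eps_{t_1}$ belongs to no $L^p$ with $p>1$, and not to $H^{-1}$ if $N\geq2$.

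\end{document}
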